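\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\smallskip\textbf{#1.}\ }

\title[A short proof of global stability for cold ions]{A short proof of global
stability in the 3d pressureless Euler-Poisson system for ions}
\author{Claude}
\date{Autonomous unpublished manuscript}

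\begin{document}

\begin{abstract}
Ertzbischoff, Jurja and Widmayer showed that small irrotational perturbations of a
constant state in the pressureless ionic Euler-Poisson system on $\R^3$ are global,
decay at an integrable rate, and scatter. We give a short proof of their theorem.
In place of a spatial weight, we propagate the decay of the free evolution of the
profile. The quadratic interaction is bounded in this norm uniformly in time, and
the normal form is an average of time translates of that interaction. Only a
pointwise lower bound on the phase is then needed, and one estimate handles all
frequency configurations. The proof covers the original class of data and allows
decay rates up to $t^{-4/3}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and Main Result}
Cold ions moving among electrons in thermal equilibrium are modelled by the system
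\begin{equation}\label{EP}
\left\{\begin{aligned}
\partial_t\rho+\dv v+\dv(\rho v)&=0,\\
\partial_tv+(v\cdot\nabla)v&=-\nabla\Phi,\\
e^\Phi-\Delta\Phi&=1+\rho,
\end{aligned}\right.
\qquad (t,x)\in\R_+\times\R^3.
\end{equation}
Here $1+\rho$ is the ion density, $v$ the velocity and $\Phi$ the electric
potential. Ertzbischoff, Jurja and Widmayer \cite[Theorem 1.1]{EJW} proved that the
zero solution is asymptotically stable under irrotational perturbations. The purpose
of this article is to reach their conclusion by a much shorter route.

The statement involves two norms, both defined in Section \ref{sec:norm}. The first
is the weighted norm $X$ of \cite{EJW}. The second, $Y$, is the one used in our
proof.

\begin{thm}\label{main}
Let $0<\beta\le\frac13$ and let $N>1+33/\beta$ be an integer. There is $\eps_0>0$
with the following property. Let $\nabla\times v_0=0$, set
$Z_0=|\nabla|^{-1}\rho_0+i\br{\nabla}|\nabla|^{-2}\dv v_0$, and suppose that for
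some $0<\eps\le\eps_0$
\begin{equation}\label{data}
\norm{\rho_0}_{H^{N-1}\cap\dot H^{-1}}+\norm{v_0}_{H^N\cap\dot H^{-1}}\le\eps,
\qquad \min\{\norm{Z_0}_X,\norm{Z_0}_Y\}\le\eps .
\end{equation}
Then \eqref{EP} has a unique solution $(\rho,v)\in C(\R_+;H^{N-1}\times H^N)$ with
data $(\rho_0,v_0)$. It is irrotational, and for all $t\ge0$
\begin{align}
\norm{\rho(t)}_{H^{N-1}\cap\dot H^{-1}}+\norm{v(t)}_{H^N\cap\dot H^{-1}}
&\lesssim\eps,\label{concl1}\\
\norm{\rho(t)}_{W^{1,\infty}}+\norm{v(t)}_{W^{1,\infty}}
&\lesssim\eps(1+t)^{-1-\beta}.\label{concl2}
\end{align}
Moreover, there is a solution $(\rho_{\rm lin},v_{\rm lin})$ of the linearized system
$\partial_t\rho+\dv v=0$, $\partial_tv+\nabla(1-\Delta)^{-1}\rho=0$ such that
\begin{equation}\label{concl3}
\norm{(\rho-\rho_{\rm lin})(t)}_{H^{N-2}\cap\dot H^{-1}}
+\norm{(v-v_{\rm lin})(t)}_{H^{N-1}\cap\dot H^{-1}}\lesssim\eps^2(1+t)^{-\beta}.
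\end{equation}
\end{thm}

Some comments on the statement and its background are in order.

\step{(1) Comparison with the original theorem}
In \cite{EJW} the parameters satisfy $\beta<\frac15$ and $N>180/\beta$. Theorem
\ref{main} thus contains \cite[Theorem 1.1]{EJW}, with the same data and the same
decay rate. As a step in their proof, the authors of \cite{EJW} also show that the
profile stays bounded and converges in $X$. That assertion is not part of their
Theorem 1.1, and we neither need nor prove it.

\step{(2) Functional framework}
The norm $Y$ requires little more than decay of the \emph{linear} solution. By
Proposition \ref{prop:data}, the second condition in \eqref{data} holds, up to a
constant, whenever $(\rho_0,v_0)$ is also small in $W^{9,1}$. Taking
$\beta=\frac13$, we get decay like $t^{-4/3}$ for such data, whether or not
$\int\rho_0\,dx=0$.

\step{(3) Related works}
With pressure, small global solutions in three dimensions were constructed by Guo
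\cite{Guo} for electrons and by Guo and Pausader \cite{GP} for ions. Both works
combine Shatah's normal form \cite{Sh} with $L^p$ decay estimates, and so do we. In
\cite{GP} the singular symbol of the normal form is controlled through its Sobolev
regularity, following \cite{GNT}. Without pressure, the proof in \cite{EJW} rests on
a simultaneous decomposition in space, frequency and time, a finite speed of
propagation argument, a case analysis of the frequencies, and weighted elliptic
estimates. Our nonlinear analysis uses a frequency decomposition and none of these
other tools. After their Theorem 1.1, the authors of \cite{EJW} point to an
independent and simultaneous proof of a similar result. We have not seen that work,
so our comparisons do not extend to it.

\step{(4) Origin of the ideas}
The unknown $Z$, the bootstrap between energy and decay, and the size of the phase
are taken from \cite{EJW}. The expansion of the Poisson equation is that of
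\cite{GP}, and the linear estimate follows the method of \cite{GPW}. All of these
are proved again below. Measuring data by the decay of their free evolution is a
familiar device for semilinear equations, see e.g.\ \cite{CW}. The averaging formula
\eqref{average} is the classical mechanism behind Bohr's inequality \cite{Bohr} for
primitives of functions with a spectral gap. Functions of the phase are similarly
written as superpositions of time translations in \cite{DIP}. Our contribution is to
observe that these last two devices fit together, through Corollary \ref{cor:source}
and Lemma \ref{lem:T}, and that this suffices for the quasilinear system \eqref{EP}.

\subsection{Outline of the Proof}
We suppress all frequency weights in this sketch.

\step{Dispersive formulation}
The system reduces to one complex equation $\partial_tZ-i\Lambda Z=\NN$, where
$\Lambda=|\nabla|/\br{\nabla}$. The energy of $Z$ stays bounded if $Z$ decays like
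$t^{-1-\beta}$. In that case the profile $f=e^{-it\Lambda}Z$ also satisfies
$\partial_tf\in L^1_tL^2_x$.

\step{Decay and the $Y$-norm}
We bound $[f(t)]$ uniformly in $t$, where
\begin{equation}\label{bracket}
[g]:=\sup_{\tau\in\R}\,\br{\tau}^{1+\beta}\norm{e^{i\tau\Lambda}g}_{L^\infty}.
\end{equation}
For any $\tau$ and $s$, one of $|\tau-s|$ and $|s|$ is at least $|\tau|/2$. Linear
decay in the first case, and Bernstein's inequality in the second, give
\[
[e^{-is\Lambda}F]\lesssim\norm{F}_{L^1}+\br{s}^{1+\beta}\norm{F}_{L^2}.
\]
Hence the quadratic interaction
$T_s(g,h)=e^{-is\Lambda}(e^{\pm is\Lambda}g\cdot e^{\pm is\Lambda}h)$ obeys
\[
[T_s(g,h)]\lesssim\norm{g}_{L^2}\big(\norm{h}_{L^2}+[h]\big)
\qquad\text{uniformly in }s\in\R.
\]
One of the two inputs is measured in $L^2$ only.

\step{The normal form as an average}
On each dyadic block, the function $s\mapsto T_s$ has no time frequencies near zero.
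It therefore has a primitive $B_s$ that is an average of its own translates, and
$B_s$ inherits the bound above. Integration by parts in time leaves terms
$B_s(f,f)$, which are bounded, and terms $B_s(\partial_sf,f)$, which are integrable
because $\partial_sf\in L^1_sL^2_x$. A small interpolation between the two inputs
absorbs the loss of derivatives and sums the blocks.

\subsection{Plan of the Article}
\textbf{Section \ref{sec:setup}} introduces the unknown and the norms, and deduces
Theorem \ref{main} from a bootstrap proposition. The ingredients of that proposition
are the linear bounds of \textbf{Section \ref{sec:linear}}, the energy inequality of
\textbf{Section \ref{sec:energy}} and the normal form of
\textbf{Section \ref{sec:profile}}. The phase is bounded from below in
\textbf{Section \ref{sec:phase}}, and \textbf{Appendix \ref{app}} deals with the
exponential in the Poisson equation.

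\section{Set-up and Main Result}\label{sec:setup}

We write $\norm{\cdot}_p$ for the norm of $L^p(\R^3)$,
$\br{x}=(1+|x|^2)^{1/2}$ and $L=(1-\Delta)^{-1}$. Implicit constants depend only on
$\beta$ and $N$.

\subsection{Dispersive Formulation}
We rely on the local theory of Lannes, Linares and Saut \cite{LLS}. The following is
Theorem 1 of the arXiv version, without magnetic field. The dependence of $T$ on the
data is obtained in its proof.

\begin{thm}[\cite{LLS}]\label{local}
Let $(\rho_0,v_0)\in H^{N-1}\times H^N$ with $\norm{\rho_0}_\infty\le\frac12$. Then
\eqref{EP} has a unique solution
$(\rho,v,\Phi)\in C([0,T];H^{N-1}\times H^N\times H^{N+1})$, where $T>0$ depends only
on an upper bound for the norm of the data.
\end{thm}

Consider such a solution, with data as in Theorem \ref{main}. The vorticity
$\omega=\nabla\times v$ solves
$\partial_t\omega+v\cdot\nabla\omega=\omega\cdot\nabla v-\omega\dv v$, so it vanishes
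by Gr\"onwall's lemma in $L^2$. Hence $v=\nabla\psi$, where
\[
\psi(t)=-|\nabla|^{-2}\dv v_0-\int_0^t\big(\tfrac12|v|^2+\Phi\big)\,ds .
\]
This formula and the continuity equation show that $\psi$ and $|\nabla|^{-1}\rho$
are continuous with values in $L^2$. We set
\[
Z:=|\nabla|^{-1}\rho-i\br{\nabla}\psi\in C([0,T];H^N),\qquad Z(0)=Z_0 .
\]
Taking real and imaginary parts, we find
\begin{equation}\label{recover}
\rho=\tfrac12|\nabla|(Z+\bar Z),\quad
v=\tfrac i2\nabla\br{\nabla}^{-1}(Z-\bar Z),\quad
\norm{Z}_{H^m}\sim\norm{\rho}_{H^{m-1}\cap\dot H^{-1}}+\norm{v}_{H^m\cap\dot H^{-1}}
\end{equation}
for $1\le m\le N$. The Poisson equation can be written as
\begin{equation}\label{poisson}
\Phi=L\rho-LG,\qquad G:=e^\Phi-1-\Phi=:\tfrac12(L\rho)^2+R .
\end{equation}
Thus $\partial_t\rho=-\Delta\psi-\dv(\rho v)$ and
$\partial_t\psi=-L\rho+LG-\frac12|v|^2$. Since
$|\nabla|\psi+i\br{\nabla}^{-1}\rho=i\Lambda Z$ for $\Lambda(\xi)=|\xi|/\br{\xi}$, we
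obtain
\begin{equation}\label{eqZ}
\begin{gathered}
\partial_tZ-i\Lambda Z=\NN=\QQ+\CC,\\
\QQ:=-|\nabla|^{-1}\dv(\rho v)+\tfrac i2\br{\nabla}|v|^2
-\tfrac i2\br{\nabla}^{-1}(L\rho)^2,\qquad \CC:=-i\br{\nabla}^{-1}R .
\end{gathered}
\end{equation}
The profile $f:=e^{-it\Lambda}Z$ lies in $C^1([0,T];H^{N-1})$ and solves
$\partial_tf=e^{-it\Lambda}\NN$.

Let $f_+=f$ and $f_-=\bar f$. By \eqref{recover}, $e^{-is\Lambda}\QQ(s)$ is a finite
linear combination of terms $T_s(f_\mu(s),f_\nu(s))$ with $\mu,\nu\in\{+,-\}$, where
\begin{equation}\label{defT}
T_s(g,h):=e^{-is\Lambda}m_0(D)
\big(m_1(D)e^{i\mu s\Lambda}g\cdot m_2(D)e^{i\nu s\Lambda}h\big),\qquad s\in\R,
\end{equation}
and
\[
m_0\in\{\xi_j/|\xi|,\ \br{\xi},\ \br{\xi}^{-1}\},\qquad
m_1,m_2\in\{|\xi|,\ \xi_j/\br{\xi},\ |\xi|/\br{\xi}^2\}.
\]

\subsection{Localizations}
Fix a smooth radial function $\zeta:\R^3\to[0,1]$ equal to $1$ for $|x|\le\frac54$
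and to $0$ for $|x|\ge\frac85$. For $k\in\Z$ let
\[
\varphi_k=\zeta(2^{-k}\cdot)-\zeta(2^{1-k}\cdot),\qquad P_k=\varphi_k(D),\qquad
k^+=\max\{k,0\},\qquad k^-=\min\{k,0\}.
\]
We say that $g$ \emph{has frequency $2^k$} if $\hat g$ is supported in
$\{2^{k-4}\le|\xi|\le2^{k+4}\}$. For such $g$ and $1\le p\le\infty$, the usual kernel
bounds give
\begin{equation}\label{mult}
\norm{m_0(D)g}_p\lesssim2^{k^+}\norm{g}_p,\qquad
\norm{m_1(D)g}_p+\norm{m_2(D)g}_p\lesssim2^k\norm{g}_p .
\end{equation}
We also use Bernstein's inequalities $\norm{g}_\infty\lesssim2^{3k/2}\norm{g}_2$ and
$\norm{g}_2\lesssim2^{3k/2}\norm{g}_1$ for such $g$, and the bound
$\norm{P_kF}_1\lesssim2^{-mk^+}\norm{F}_{W^{m,1}}$ for general $F$ and integers
$m\ge0$.

\subsection{\texorpdfstring{$Y$}{Y}-norm and Main Result}\label{sec:norm}
Set $\theta=\beta/3$ and $w_k=2^{\theta k^--(N-1)k^+}\le1$. Our assumptions on
$\beta$ and $N$ imply
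\begin{equation}\label{param}
(N-1)\theta>11,\qquad (1+\beta)(1-\theta)^2\ge1+\tfrac13\beta(1-2\beta)>1 .
\end{equation}
With $[\,\cdot\,]$ as in \eqref{bracket}, we define for $g\in L^2$
\[
\norm{g}_{Y_2}:=\sup_{k}w_k^{-1}\norm{P_kg}_2,\qquad
\norm{g}_{Y_\infty}:=\sup_{k}2^{3k^+}[P_kg],\qquad
\norm{g}_Y:=\norm{g}_{Y_2}+\norm{g}_{Y_\infty}.
\]
These norms are invariant under complex conjugation, since $\tau$ ranges over all of
$\R$ in \eqref{bracket}. Each is a supremum of seminorms that are continuous on
$L^2$, and so is $[\,\cdot\,]$ on functions of a given frequency. The triangle
inequality therefore extends to series and integrals that converge in $L^2$.

For comparison we recall the norm of \cite{EJW}, which appears again only in
Proposition \ref{prop:data}. Let $\varphi_j^{(k)}=\varphi_j$ if $j>-k^-$, and
$\varphi_j^{(k)}=\zeta(2^{-j}\cdot)$ if $j=-k^-$. Let
$\widetilde P_k=\sum_{|l-k|\le2}P_l$ and
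$Q_{jk}g=\widetilde P_k(\varphi_j^{(k)}P_kg)$, so that
$P_kg=\sum_{j\ge-k^-}Q_{jk}g$. Then
\[
\norm{g}_X:=\sup_{k\in\Z,\ j\ge-k^-}
2^{8k^++(1+\beta)(j+k)+\gamma k^-}\norm{Q_{jk}g}_2,
\qquad\gamma=-\tfrac16-\tfrac53\beta .
\]

From now on we abbreviate
\[
E(t):=\norm{Z(t)}_{H^N},\qquad
A(t):=\norm{\rho(t)}_{W^{1,\infty}}+\norm{v(t)}_{W^{1,\infty}}\lesssim E(t),
\]
and we fix $\delta_0\in(0,1)$ so small that Lemma \ref{lem:poisson} applies whenever
$E\le\delta_0$.

\begin{prop}[Bootstrap]\label{boot}
There is $C_0\ge1$ with the following property. Suppose that
$\norm{Z_0}_{H^N}+\norm{Z_0}_Y\le\eps_1$ and that
\begin{equation}\label{hyp}
E(t)+\norm{f(t)}_Y\le\delta\le\delta_0\qquad\text{for all }t\in[0,T].
\end{equation}
Then for all $t\in[0,T]$
\begin{align}
A(t)&\lesssim\delta\br{t}^{-1-\beta},\label{decayA}\\
E(t)+\norm{f(t)}_Y&\le C_0(\eps_1+\delta^2).\label{improved}
\end{align}
\end{prop}

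\begin{proof}
Taking $\tau=t$ in \eqref{bracket} and using \eqref{recover} and \eqref{mult}, we get
\[
A(t)\lesssim\sum_k2^{k+k^+}\norm{e^{it\Lambda}P_kf(t)}_\infty
\le\delta\br{t}^{-1-\beta}\sum_k2^{k-2k^+},
\]
which is \eqref{decayA}. Proposition \ref{prop:energy} then gives
$E(t)\lesssim\eps_1$. For the profile we write
\[
f(t)=Z_0+\int_0^t\partial_sf\,ds
=Z_0+\int_0^te^{-is\Lambda}\QQ\,ds+\int_0^te^{-is\Lambda}\CC\,ds .
\]
The first expression and \eqref{dt2} give
$\norm{f(t)}_{Y_2}\lesssim\eps_1+\delta^2$. The second, with Proposition
\ref{prop:quad} and \eqref{cubic}, gives
$\norm{f(t)}_{Y_\infty}\lesssim\eps_1+\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{data}, \eqref{recover} and Proposition \ref{prop:data}, we have
$\norm{Z_0}_{H^N}+\norm{Z_0}_Y\le\eps_1:=C\eps$. Let $\delta=4C_0\eps_1$, and take
$\eps_0$ so small that $2\delta\le\delta_0$ and $\delta^2\le\eps_1$. By
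\eqref{crude}, the function $E(t)+\norm{f(t)}_Y$ is finite and continuous as long as
$E\le\delta_0$. It is at most $\delta/4$ at $t=0$, and \eqref{improved} improves the
bound $\delta$ to $\delta/2$. Hence \eqref{hyp} holds on the whole interval of
existence, which is $\R_+$ by Theorem \ref{local}. That theorem also gives
uniqueness, while \eqref{concl1} and \eqref{concl2} follow from \eqref{hyp} and
\eqref{decayA}.

Finally, Lemma \ref{lem:N} gives
$\norm{\partial_tf}_{H^{N-1}}\lesssim\eps^2\br{t}^{-1-\beta}$. So $f(t)$ has a limit
$f_\infty$ in $H^{N-1}$, and
$\norm{Z(t)-e^{it\Lambda}f_\infty}_{H^{N-1}}\lesssim\eps^2\br{t}^{-\beta}$. Replacing
$Z$ by $e^{it\Lambda}f_\infty$ in \eqref{recover} defines a solution
$(\rho_{\rm lin},v_{\rm lin})$ of the linearized system that satisfies
\eqref{concl3}.
\end{proof}

\section{Linear Decay}\label{sec:linear}

\begin{prop}\label{prop:disp}
If $g$ has frequency $2^k$ and $0\le b\le\frac12$, then for all $t\in\R$
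\[
\norm{e^{it\Lambda}g}_\infty\lesssim2^{(2-3b)k^-+6k^+}\br{t}^{-1-b}\norm{g}_1 .
\]
\end{prop}

\begin{proof}
Let $\chi\in C_c^\infty(0,\infty)$ equal $1$ on $[2^{-4},2^4]$. In polar coordinates,
the kernel of $e^{it\Lambda}\chi(2^{-k}|D|)$ at the point $x$ is
$(2\pi^2)^{-1}2^{3k}I$, where
\[
I=\int_0^\infty e^{itp(r)}\,\frac{\sin(yr)}{yr}\,r^2\chi(r)\,dr,\qquad
y=2^k|x|,\qquad p(r)=\frac{2^kr}{\br{2^kr}} .
\]
Set $\kappa_1=2^{k^--2k^+}$ and $\kappa_2=2^{3k^--2k^+}$, so that
$\kappa_2\le\kappa_1\le1$. For $r\sim1$ we have
\[
p'=2^k\br{2^kr}^{-3}\sim\kappa_1,\qquad
-p''=3\cdot2^{3k}r\br{2^kr}^{-5}\sim\kappa_2,\qquad |p'''|\lesssim\kappa_2 .
\]
We claim that $|I|\lesssim(1+\kappa_1|t|)^{-1}(1+\kappa_2|t|)^{-1/2}$. This is clear
if $\kappa_1|t|\le1$. Suppose that $\kappa_1|t|>1$, and let $c>0$ be a small absolute
constant.

If $y\le c\kappa_1|t|$, write
$\frac{\sin(yr)}{yr}=\frac12\int_{-1}^1e^{i\sigma yr}d\sigma$. The phase
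$tp(r)+\sigma yr$ has derivative of size $\kappa_1|t|$, and its next two derivatives
are $O(\kappa_1|t|)$. Two integrations by parts give
$|I|\lesssim(\kappa_1|t|)^{-2}$.

If $y>c\kappa_1|t|$, write
$I=\frac1{2iy}\sum_\pm\pm\int e^{i(tp(r)\pm yr)}r\chi(r)\,dr$. Van der Corput's lemma
\cite[Ch.\ VIII]{St} states that
$|\int e^{i\vartheta}u\,dr|\lesssim(\inf_J|\vartheta''|)^{-1/2}\norm{u'}_{L^1}$ for
smooth real $\vartheta$ and smooth $u$ supported in a compact interval $J$. Together
with the trivial bound, it shows that both integrals are
$O((1+\kappa_2|t|)^{-1/2})$. This proves the claim.

Since $1+\kappa_j|t|\ge\kappa_j\br{t}$, the kernel is bounded by a constant times
\[
2^{3k}\kappa_1^{-1}\kappa_2^{-b}\br{t}^{-1-b}
=2^{(2-3b)k^-+(5+2b)k^+}\br{t}^{-1-b}.\qedhere
\]
\end{proof}

Every nonlinear contribution to the $Y_\infty$-norm will be estimated through the
following consequence.

\begin{cor}\label{cor:source}
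If $F$ has frequency $2^k$, then for all $s\in\R$
\[
[e^{-is\Lambda}F]\lesssim2^{k^-+6k^+}\big(\norm{F}_1+\br{s}^{1+\beta}\norm{F}_2\big).
\]
\end{cor}

\begin{proof}
We have $\br{\tau}^{1+\beta}\lesssim\br{\tau-s}^{1+\beta}+\br{s}^{1+\beta}$. Against
the first weight, bound $\norm{e^{i(\tau-s)\Lambda}F}_\infty$ by Proposition
\ref{prop:disp} with $b=\beta$, noting that $2-3\beta\ge1$. Against the second, bound
it by $2^{3k/2}\norm{F}_2$.
\end{proof}

The next statement concerns only the initial data.

\begin{prop}\label{prop:data}
There holds $\norm{g}_Y\lesssim\norm{g}_{H^{N-1}}+\norm{g}_X$. Moreover,
$\norm{Z_0}_Y\lesssim\norm{Z_0}_{H^{N-1}}+\norm{(\rho_0,v_0)}_{W^{9,1}}$.
\end{prop}

\begin{proof}
Let $\norm{g}_X=1$ and $\alpha_k=2^{-8k^+-\gamma k^-}$. Summing in $j$ gives
$\norm{P_kg}_2\lesssim\alpha_k$. As $-\gamma>\theta$, this controls the frequencies
$k\le0$ in $Y_2$. The others are controlled by the $H^{N-1}$-norm.

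The function $\varphi_j^{(k)}P_kg$ is supported in $\{|x|\le2^{j+1}\}$, so its
$L^1$-norm is $O(2^{3j/2}\alpha_k)$. Outside the same ball, the kernel of
$\widetilde P_k$ has $L^1$-norm $O(2^{-2(j+k)})$. Splitting at $|x|=2^{j+2}$, we find
\[
\norm{Q_{jk}g}_1\lesssim2^{3j/2}\norm{Q_{jk}g}_2+2^{-2(j+k)}2^{3j/2}\alpha_k
\lesssim2^{3j/2}2^{-(1+\beta)(j+k)}\alpha_k .
\]
Bernstein's inequality and Proposition \ref{prop:disp} with $b=\frac12$ now give
\[
\norm{e^{it\Lambda}Q_{jk}g}_\infty\lesssim
2^{3k/2}\alpha_k2^{-(1+\beta)(j+k)}\min\{1,(2^j/\ell)^{3/2}\},
\qquad \ell:=2^{\frac23k^--3k^+}\br{t}.
\]
Since $0<1+\beta<\frac32$, the sum over $j$ is at most a constant times
\[
2^{3k/2}\alpha_k(2^k\ell)^{-1-\beta}=2^{(2\beta-\frac92)k^+}\br{t}^{-1-\beta}
\le2^{-3k^+}\br{t}^{-1-\beta}.
\]
This proves the first bound. For the second, note that
$\norm{P_kZ_0}_1\lesssim2^{-k^--9k^+}\norm{(\rho_0,v_0)}_{W^{9,1}}$. Then use
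Bernstein's inequality for the frequencies $k\le0$ in $Y_2$, and Proposition
\ref{prop:disp} with $b=\beta$ for $Y_\infty$.
\end{proof}

\section{Energy Estimates in \texorpdfstring{$H^N$}{HN}}\label{sec:energy}

For an integer $m\ge1$ and $|\alpha|\le m$, we use Moser's inequalities
\cite[Ch.\ 2]{Maj}
\begin{align}
\norm{gh}_{H^m}&\lesssim\norm{g}_\infty\norm{h}_{H^m}+\norm{g}_{H^m}\norm{h}_\infty,
\label{prod}\\
\norm{\partial^\alpha(gh)-g\,\partial^\alpha h}_2
&\lesssim\norm{\nabla g}_\infty\norm{h}_{H^{m-1}}+\norm{g}_{H^m}\norm{h}_\infty .
\label{comm}
\end{align}
The Leibniz rule and the Cauchy-Schwarz inequality also give
\begin{equation}\label{prod1}
\norm{gh}_{W^{m,1}}\lesssim\norm{g}_{H^m}\norm{h}_{H^m}.
\end{equation}

\begin{lem}\label{lem:N}
If $E\le\delta_0$, then for all $k\in\Z$
\begin{align*}
\norm{\NN}_{H^{N-1}}&\lesssim AE,&
\norm{P_k\NN}_1&\lesssim2^{-(N-1)k^+}E^2,\\
\norm{\CC}_{H^{N-1}}&\lesssim A^2E,&
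\norm{P_k\CC}_1&\lesssim2^{-(N-1)k^+}AE^2 .
\end{align*}
\end{lem}

\begin{proof}
We have
$\NN=-|\nabla|^{-1}\dv(\rho v)+\frac i2\br{\nabla}|v|^2-i\br{\nabla}^{-1}G$. Apply
\eqref{prod} and \eqref{prod1} to $\rho v$ with $m=N-1$ and to $|v|^2$ with $m=N$.
Use Lemma \ref{lem:poisson} for $G$ and $R$, and \eqref{mult} for the multipliers in
the $L^1$ bounds.
\end{proof}

\begin{prop}\label{prop:energy}
If $E\le\delta_0$ on $[0,T]$, then $E(t)\lesssim E(0)\exp\big(C\int_0^tA\,ds\big)$ on
$[0,T]$.
\end{prop}

\begin{proof}
By \eqref{recover},
\[
\mathcal E:=\norm{Z}_2^2+\sum_{|\alpha|\le N-1}
\big(\norm{\partial^\alpha\rho}_2^2+\norm{\partial^\alpha v}_{H^1}^2\big)\sim E^2 .
\]
By Gr\"onwall's lemma it suffices to show that $\mathcal E'\lesssim AE^2$. For the
first term of $\mathcal E$ this follows from \eqref{eqZ} and Lemma \ref{lem:N}. For
the others we use
\[
\partial_t\rho+v\cdot\nabla\rho+\dv v=-\rho\dv v,\qquad
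\partial_tv+v\cdot\nabla v+\nabla L\rho=\nabla LG .
\]
The linear terms cancel, because $(Lg,h)_{H^1}=(g,h)_{L^2}$ and hence
\[
(\dv\partial^\alpha v,\partial^\alpha\rho)_{L^2}
+(\nabla L\partial^\alpha\rho,\partial^\alpha v)_{H^1}=0 .
\]
For the transport terms, let $(u,m)$ be $(\rho,N-1)$ or $(v,N)$, and let
$|\alpha|\le m$. An integration by parts (after mollification at top order) and
\eqref{comm} give
\[
|(\partial^\alpha(v\cdot\nabla u),\partial^\alpha u)_{L^2}|\lesssim
\big(\norm{\nabla v}_\infty\norm{u}_{H^m}+\norm{v}_{H^m}\norm{\nabla u}_\infty\big)
\norm{u}_{H^m}\lesssim AE^2 .
\]
Finally, $\norm{\rho\dv v}_{H^{N-1}}+\norm{\nabla LG}_{H^N}\lesssim AE$ by
\eqref{prod} and Lemma \ref{lem:poisson}.
\end{proof}

\section{Profile Estimates}\label{sec:profile}

The main result of this section is the following bound on the quadratic terms.

\begin{prop}\label{prop:quad}
Under \eqref{hyp}, each operator \eqref{defT} satisfies, for $t\in[0,T]$,
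\[
\Big\lVert\int_0^tT_s(f_\mu(s),f_\nu(s))\,ds\Big\rVert_{Y_\infty}\lesssim\delta^2 .
\]
\end{prop}

Its proof needs one lemma on $\partial_tf$ and one on $T_s$.

\begin{lem}[Time derivative of the profile]\label{lem:dt}
If $E(t)\le\delta_0$, then
\begin{equation}\label{crude}
\norm{\partial_tf(t)}_Y\lesssim\br{t}^{1+\beta}E(t)^2 .
\end{equation}
Under \eqref{hyp}, and hence \eqref{decayA}, we have on $[0,T]$
\begin{gather}
\norm{\partial_tf}_{Y_2}\lesssim\delta^2\br{t}^{-(1+\beta)(1-\theta)},\qquad
\norm{\partial_tf}_Y\lesssim\delta^2,\label{dt2}\\
\norm{e^{-it\Lambda}\CC}_{Y_\infty}\lesssim\delta^3\br{t}^{-1-\beta}.\label{cubic}
\end{gather}
\end{lem}

\begin{proof}
By Lemma \ref{lem:N} and Bernstein's inequality,
\[
\norm{P_k\NN}_2\lesssim2^{-(N-1)k^+}E\min\{A,2^{3k/2}E\}.
\]
For $k\le0$ we bound the minimum by $A^{1-\theta}(2^{3k/2}E)^\theta$, and for $k>0$
by $A\lesssim A^{1-\theta}E^\theta$. Thus
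\[
\norm{\partial_tf}_{Y_2}\lesssim A^{1-\theta}E^{1+\theta}.
\]
Since $N-1\ge9$, Corollary \ref{cor:source} and Lemma \ref{lem:N} give
\[
\norm{\partial_tf}_{Y_\infty}\lesssim E^2+\br{t}^{1+\beta}AE,\qquad
\norm{e^{-it\Lambda}\CC}_{Y_\infty}\lesssim AE^2+\br{t}^{1+\beta}A^2E .
\]
Now use $A\lesssim E$ for \eqref{crude}, and \eqref{decayA} for the other bounds.
\end{proof}

For $\kk=(k,k_1,k_2)\in\Z^3$ let $T_s^\kk(g,h):=P_kT_s(P_{k_1}g,P_{k_2}h)$. This
vanishes unless $k^+\le k_1^++k_2^++2$. We also introduce the shorthand
\[
\norm{g}_*:=\norm{g}_{Y_2}^{1-\theta}\norm{g}_Y^\theta\le\norm{g}_Y,\qquad
M(g,h):=\min\{\norm{g}_*\norm{h}_Y,\ \norm{g}_Y\norm{h}_*\}.
\]

\begin{lem}[Uniform bound on the interaction]\label{lem:T}
For all $s\in\R$ and $\kk\in\Z^3$,
\[
[T_s^\kk(g,h)]\lesssim2^{k^-+7k^+}2^{k_1+k_2}(w_{k_1}w_{k_2})^\theta M(g,h).
\]
\end{lem}

\begin{proof}
Write $T_s^\kk(g,h)=e^{-is\Lambda}m_0(D)P_kF$, where
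\[
F=m_1(D)e^{i\mu s\Lambda}P_{k_1}g\cdot m_2(D)e^{i\nu s\Lambda}P_{k_2}h .
\]
We place both factors in $L^2$, and then either one of them in $L^\infty$. By
\eqref{mult} and the definition of the norms, this yields
\begin{align*}
\norm{F}_1&\lesssim2^{k_1+k_2}w_{k_1}w_{k_2}\norm{g}_{Y_2}\norm{h}_Y,\\
\br{s}^{1+\beta}\norm{F}_2&\lesssim
2^{k_1+k_2}\min\{w_{k_1}\norm{g}_{Y_2},\ w_{k_2}\norm{g}_Y\}\norm{h}_Y .
\end{align*}
Since $\min\{x,y\}\le x^{1-\theta}y^\theta$, $w_l\le1$ and $\theta\le\frac12$, both
right-hand sides are at most
$2^{k_1+k_2}(w_{k_1}w_{k_2})^\theta\norm{g}_*\norm{h}_Y$. The same holds with the
roles of $g$ and $h$ exchanged. Corollary \ref{cor:source} and \eqref{mult} finish
the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quad}]
\textbf{Step 1: The normal form as an average.} On the Fourier side,
\[
\mathcal FT_s^\kk(g,h)(\xi)=\int_{\R^3}e^{is\phi(\xi,\eta)}\mathfrak m_\kk(\xi,\eta)
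\hat g(\xi-\eta)\hat h(\eta)\,d\eta,\qquad
\phi=-\Lambda(\xi)+\mu\Lambda(\xi-\eta)+\nu\Lambda(\eta).
\]
The symbol $\mathfrak m_\kk$ is bounded, and supported where $|\xi|\sim2^k$,
$|\xi-\eta|\sim2^{k_1}$ and $|\eta|\sim2^{k_2}$. By Lemma \ref{lem:phase}, there is an
absolute constant $c>0$ such that on this support
\[
|\phi|\ge\lambda:=c\,2^{k^-+k_1^-+k_2^-}.
\]
The function $y\mapsto-iy/\max\{1,y^2\}$ belongs to $H^1(\R)$, so it is the Fourier
transform of an integrable function. Thus there is a fixed $a\in L^1(\R)$ with
$\int a(\sigma)e^{i\sigma y}d\sigma=(iy)^{-1}$ for all $|y|\ge1$. Define
\begin{equation}\label{average}
B_s^\kk(g,h):=\frac1\lambda\int_\R a(\sigma)\,T^\kk_{s+\sigma/\lambda}(g,h)\,d\sigma .
\end{equation}
By Fubini's theorem, $B_s^\kk$ has the symbol $e^{is\phi}\mathfrak m_\kk/(i\phi)$.
Hence $s\mapsto B_s^\kk$ is a $C^1$ family of bounded bilinear maps
$L^2\times L^2\to L^2$, with derivative $T_s^\kk$.

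Lemma \ref{lem:T} applies to every translate in \eqref{average}. The factor
$\lambda^{-1}$ is cancelled by the low-frequency factors in that lemma, and we obtain
\begin{equation}\label{boundB}
2^{3k^+}[B_s^\kk(g,h)]\lesssim
2^{10k^++k_1^++k_2^+}(w_{k_1}w_{k_2})^\theta M(g,h)
\lesssim d_{k_1}d_{k_2}M(g,h),\qquad d_l:=2^{11l^+}w_l^\theta .
\end{equation}
The last inequality holds for all $\kk$ with $T^\kk_s\not\equiv0$, and the other
blocks do not contribute. By \eqref{param}, $\sum_{l\in\Z}d_l<\infty$.

\smallskip
\textbf{Step 2: Integration by parts in time.} Since $f\in C^1([0,T];L^2)$,
\[
\int_0^tT_s^\kk(f_\mu,f_\nu)\,ds=B_s^\kk(f_\mu,f_\nu)\Big|_{s=0}^{s=t}
-\int_0^t\big(B_s^\kk(\partial_sf_\mu,f_\nu)+B_s^\kk(f_\mu,\partial_sf_\nu)\big)\,ds .
\]
By \eqref{dt2}, $\norm{\partial_sf}_*\lesssim\delta^2\br{s}^{-(1+\beta)(1-\theta)^2}$,
which is integrable by \eqref{param}. So \eqref{boundB} and \eqref{hyp} give
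\[
2^{3k^+}\Big[\int_0^tT_s^\kk(f_\mu,f_\nu)\,ds\Big]\lesssim
d_{k_1}d_{k_2}\Big(\delta^2+\delta\int_0^t\norm{\partial_sf}_*\,ds\Big)
\lesssim d_{k_1}d_{k_2}\,\delta^2 .
\]
For fixed $k$, the series $\sum_{k_1,k_2}T_s^\kk(f_\mu,f_\nu)$ converges in $L^2$ to
$P_kT_s(f_\mu,f_\nu)$, uniformly in $s$. Indeed, by Bernstein's inequality its terms
are $O_k(2^{k_1+k_2}w_{k_1}w_{k_2})$ in $L^2$. We may therefore sum over $k_1,k_2$ and
take the supremum over $k$.
\end{proof}

\section{Phase Bounds}\label{sec:phase}

The next lemma is the product form of the dyadic phase bound in \cite{EJW}.

\begin{lem}\label{lem:phase}
If $\xi_1+\xi_2+\xi_3=0$, then for every choice of signs
\[
|\Lambda(\xi_1)\pm\Lambda(\xi_2)\pm\Lambda(\xi_3)|
\ge\tfrac14\Lambda(\xi_1)\Lambda(\xi_2)\Lambda(\xi_3).
\]
\end{lem}

\begin{proof}
If all three signs agree, this follows from $0\le\Lambda\le1$. Otherwise we must bound
$q(x)+q(y)-q(z)$ from below, where $q(r)=r/\br{r}$, $0\le x\le y$ and
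$0\le z\le r:=x+y$. Since $q$ is increasing,
\[
q(z)\le q(r)=\frac{x}{\br{r}}+\frac{y}{\br{r}}\le q(x)\frac{\br{x}}{\br{r}}+q(y).
\]
Using $1-u\ge\frac12(1-u^2)$, $r^2-x^2\ge yr$ and $\br{r}\le2\br{y}$, we conclude that
\[
q(x)+q(y)-q(z)\ge q(x)\Big(1-\frac{\br{x}}{\br{r}}\Big)
\ge\frac{q(x)}2\,\frac{yr}{\br{r}^2}\ge\frac14q(x)q(y)q(z).\qedhere
\]
\end{proof}

\appendix
\section{Nonlinear Poisson Equation}\label{app}

Since the $Y$-norm carries no spatial weight, unweighted bounds on the terms $G$ and
$R$ of \eqref{poisson} are enough.

\begin{lem}\label{lem:poisson}
Let $\Phi\in H^{N+1}$ solve $e^\Phi-\Delta\Phi=1+\rho$, with $\norm{\rho}_{H^{N-1}}$
sufficiently small. Then
\begin{align*}
\norm{G}_{H^{N-1}}&\lesssim\norm{\rho}_\infty\norm{\rho}_{H^{N-1}},&
\norm{G}_{W^{N-1,1}}&\lesssim\norm{\rho}_{H^{N-1}}^2,\\
\norm{R}_{H^{N-1}}&\lesssim\norm{\rho}_\infty^2\norm{\rho}_{H^{N-1}},&
\norm{R}_{W^{N-1,1}}&\lesssim\norm{\rho}_\infty\norm{\rho}_{H^{N-1}}^2 .
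\end{align*}
\end{lem}

\begin{proof}
The function $\Phi$ is $C^2$ and tends to zero at infinity. At a positive maximum
$e^\Phi\le1+\rho$, and at a negative minimum $e^\Phi\ge1+\rho$. Hence
$\norm{\Phi}_\infty\le2\norm{\rho}_\infty\le1$.

Let $h$ be an entire function with $h(0)=h'(0)=0$. Applying \eqref{prod} repeatedly
to its power series, we find
\[
\norm{h(\Phi)}_\infty\lesssim\norm{\Phi}_\infty^2,\qquad
\norm{h(\Phi)}_{H^{N-1}}\lesssim\norm{\Phi}_\infty\norm{\Phi}_{H^{N-1}}.
\]
This applies to $G$. The operator $L$ is convolution with a probability density, so
it is bounded on $L^\infty$ and on $H^{N-1}$. From $\Phi=L\rho-LG$ and the smallness
of $\rho$ we deduce $\norm{\Phi}_{H^{N-1}}\lesssim\norm{\rho}_{H^{N-1}}$, and with it
the first bound on $G$.

Now take $h(z)=(e^z-1-z-z^2/2)/z$. Then
\[
R=-\tfrac12(\Phi+L\rho)\cdot LG+\Phi\cdot h(\Phi).
\]
In each product, the first factor is $O(\norm{\rho}_\infty)$ in $L^\infty$ and
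$O(\norm{\rho}_{H^{N-1}})$ in $H^{N-1}$. The second factor obeys the same bounds with
an extra factor $\norm{\rho}_\infty$. Both estimates on $R$ follow from \eqref{prod}
and \eqref{prod1}. The second bound on $G$ then follows from
$G=\frac12(L\rho)^2+R$ and \eqref{prod1}.
\end{proof}

\end{document}
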